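# A Transport-Independent Ceiling on the Ionization of the Central Molecular Zone by Dark Matter Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairs from MeV dark matter have been proposed as the cause of the high ionization rate in the Central Molecular Zone. We show that positrons cannot ionize this gas without producing a minimum flux of continuum $\gamma$ rays from it, whatever their source and propagation. INTEGRAL and COMPTEL data then limit the mean ionization rate from positrons between 2 keV and 1 TeV to $1.6\times10^{-16}\,{\rm s^{-1}}$. Adding the electrons from dark matter lighter than 100 MeV gives $4\times10^{-16}\,{\rm s^{-1}}$ for any halo profile and cross section, unless an accelerator keeps the electrons energetic after their partners have annihilated. This is about fifty times below the rate inferred from H$_3^+$.

---

*Introduction—* Infrared absorption by H$_3^+$ indicates an H$_2$ ionization rate $\zeta\simeq2\times10^{-14}\,{\rm s^{-1}}$ in the Central Molecular Zone (CMZ) [1,2]. Estimates from all tracers span roughly $10^{-15}$ to $10^{-13}\,{\rm s^{-1}}$, and cosmic rays would need an implausible power to reach such values [3].

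De la Torre Luque, Balaji and Silk [4] attributed the excess to sub-GeV dark matter (DM) annihilating into $e^+e^-$. For halos with inner slope $\gamma_{\rm DM}>1$, they found that cosmologically allowed cross sections could match or exceed the observed rate. Their models overproduced the 511 keV line, but they judged that prediction too uncertain to exclude the scenario.

Two later studies bear directly on this question. Ref. [5] obtained $10^{-16}$ to $10^{-15}\,{\rm s^{-1}}$ from excited DM fitted to the line. Ref. [6] found that positron sources tracing the stellar bulge fall short. That calculation neglects transport, considers injection up to 20 MeV, and fixes the injection rate with the line. These results concern particular models. They leave room for positrons that escape before thermalizing, are reaccelerated, or are injected at higher energy.

Here we derive an upper limit that covers all of these cases. The electrons that a fast positron ejects from molecules are also its targets for annihilation in flight. Both rates are therefore proportional to the same product of gas density and positron flux, and this product can be eliminated. The resulting limit reverses the conclusion of Ref. [4].

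In-flight annihilation has long been used to limit the injection energy of Galactic positrons [7–9]. Those works already exploit the cancellation of the gas density, but they follow positrons to rest and normalize to the line. Ionization by electrons has been related to their bremsstrahlung and Fe K$\alpha$ emission [10] and tested against energy budgets [3,11]. To our knowledge, the new element here is an inequality between ionization and observed photon flux that holds for an arbitrary positron distribution.

We first derive this inequality. We then apply it to the data, include the electrons, and compare with the benchmarks of Ref. [4]. Finally, we discuss what the 511 keV line adds. Proofs are given in the Supplemental Material. All numbers follow from closed formulas and published measurements.

*Ionization and $\gamma$-ray emission from positrons in the CMZ—* We adopt the CMZ model of Ref. [3], whose gas density is also used in Ref. [4]. It is a cylinder of radius 200 pc and height 100 pc, with mass $M=6\times10^7M_\odot$. With one He atom per ten H nuclei, it contains $N=2.5\times10^{64}$ molecules. We set its distance to $d=8.2$ kpc.

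A fast lepton spends at least $W\simeq36$ eV per H$_2$ ionization, with all generations of secondaries counted [12]. Let $P_\pm$ be the power that $e^\pm$ lose in collisions with the molecular gas. The mass-averaged ionization rate then obeys

$$
\bar\zeta\le\frac{P_++P_-}{NW}=10^{-15}\,{\rm s^{-1}}\;\frac{P_++P_-}{1.44\times10^{39}\,{\rm erg\,s^{-1}}}. \tag{1}
$$

Let $f_+(T,\mathbf x)$ be the present number density of positrons per unit kinetic energy $T$, and let $v$ be their speed. Let $n_e$ be the density of bound electrons, and define $\mu(T)=\int n_e\,v\,f_+\,d^3x$ over the CMZ. The deposited power and the photon flux $\Phi$ from the CMZ satisfy

$$
P_+=\int L(T)\,\mu(T)\,dT,\qquad
4\pi d^2\,\frac{d\Phi}{dE_\gamma}\ge\int\frac{d\sigma}{dE_\gamma}\,\mu(T)\,dT. \tag{2}
$$

Here $L$ is the collisional stopping cross section and $d\sigma/dE_\gamma$ is the photon production cross section, both per target electron. The second relation is an inequality because other sources also emit.

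Equation (2) assumes isotropic positrons and transparent gas. A typical CMZ column of $10^{23}\,{\rm cm^{-2}}$ has a Compton depth of only 0.03 at 511 keV. The source, diffusion, winds, reacceleration and clumping all enter through $\mu$. We use no property of $\mu$ except that it is nonnegative.

Write $m$ for the electron mass and set $c=1$. Define $\gamma=1+T/m$, $p=\beta\gamma$, $\epsilon=\gamma+1$ and $U=\pi r_e^2m/\beta^2$, where $r_e$ is the classical electron radius. The Bethe formula for positrons [13] gives

$$
L\le2BU,\qquad B=\ln\frac{2\epsilon T^2}{I^2}-\frac{23}{12}\beta^2, \tag{3}
$$

with $I=19.2$ eV for H$_2$. We have dropped two negative contributions to $B$. One is $-\frac{\beta^2}{12}(14/\epsilon+10/\epsilon^2+4/\epsilon^3)$, and the other comes from the larger $I$ of helium. Together they amount to less than 0.7.

Annihilation in flight yields two photons, of energies $km$ and $k'm$ with $k+k'=\epsilon$. Counting both photons, the spectrum is [8,14]

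$$
\frac{d\sigma}{dk}=\frac{\pi r_e^2}{p^2}\,G,\qquad
G=\frac k{k'}+\frac{k'}k+y(2-y),\qquad y=\frac1k+\frac1{k'}, \tag{4}
$$

for $k_-\le k\le k_+$, where $k_\pm=(\epsilon\pm p)/2$. The radiated energy is $m\int k\,d\sigma=Uh_0$, with

$$
h_0=\Big(1+\frac4\gamma+\frac1{\gamma^2}\Big)\ln(\gamma+p)-\Big(1+\frac3\gamma\Big)\beta. \tag{5}
$$

The ratio of deposited to radiated power is thus at most $2B/h_0$. Both functions grow logarithmically, and their ratio hardly changes:

| $T$ [MeV] | 0.51 | 1.0 | 2.0 | 4.6 | 9.7 | 29 |
|---|---|---|---|---|---|---|
| $2B/h_0$ | 19.6 | 18.3 | 18.0 | 17.7 | 17.1 | 15.5 |

Relativistic positrons therefore radiate at least 5% of the power that they deposit.

To use measured fluxes, and to cover slower and faster positrons, we introduce two observables:

$$
F_s=E_\gamma^2\,\frac{d\Phi_{\rm cont}}{dE_\gamma}\bigg|_{511\,{\rm keV}},\qquad
F_h=\int_{0.75\,{\rm MeV}}^{30\,{\rm MeV}}E_\gamma\,\frac{d\Phi}{dE_\gamma}\,dE_\gamma. \tag{6}
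$$

The first is the smooth continuum *underneath* the 511 keV line. Positrons of every energy contribute to it, because $k_-<1<k_+$. For $T\ge2$ keV their emission covers the whole 490–530 keV window in which this continuum is fitted [15].

Per unit $\mu$, annihilation contributes $Us$ to $4\pi d^2F_s$ and $Uh$ to $4\pi d^2F_h$, where

$$
s=\frac{G(k=1)}{\gamma^2}=\frac{\gamma^3+\gamma^2+\gamma-1}{\gamma^4},\qquad
h=\frac1{\gamma^2}\int_{\rm band}k\,G\,dk. \tag{7}
$$

Bremsstrahlung adds a further $Uh_{\rm br}$ in the hard band. In Secs. S.I and S.II we show that

$$
2B\le25\,s+20\,(h+h_{\rm br})\qquad\text{for }2\ {\rm keV}\le T\le1\ {\rm TeV}. \tag{8}
$$

Bremsstrahlung is needed only above 29 MeV. Multiplying Eq. (8) by $U\mu$ and integrating over $T$ gives our main inequality,

$$
\boxed{\,P_+\le4\pi d^2\,(25F_s+20F_h)\,} \tag{9}
$$

for any spatial distribution and any spectrum in this energy range. It does not require a steady state.

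The coefficients are close to optimal. With the full stopping formula for H$_2$, positrons with $\gamma=1.226$, 2 and 5 deposit 91%, 84% and 86% of what Eq. (9) allows for their annihilation photons.

*Results—* The photons in Eq. (2) come from the gas that is being ionized, which lies within $1.5^\circ$ of the Galactic Center. This region is essentially unresolved by INTEGRAL/SPI and COMPTEL, and both instruments have measured an unresolved central component.

For SPI, its continuum at 511 keV is $(0.06\pm0.05)\times10^{-5}\,{\rm cm^{-2}\,s^{-1}\,keV^{-1}}$ [15]. For COMPTEL, Ref. [16] reports the 0.75–30 MeV energy flux of the "Core" component. In units of ${\rm erg\,cm^{-2}\,s^{-1}}$,

$$
F_s=(2.5\pm2.1)\times10^{-10},\qquad F_h=(5.7\pm1.2)\times10^{-10}. \tag{10}
$$

Hence $25F_s+20F_h=(1.77\pm0.58)\times10^{-8}$. We assign all of this emission to positrons and take the $2\sigma$ upper value. Equations (1) and (9) give

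$$
P_+\lesssim2.4\times10^{38}\,{\rm erg\,s^{-1}},\qquad
\bar\zeta\lesssim1.6\times10^{-16}\,(1+r)\,\frac{6\times10^7M_\odot}{M}\ {\rm s^{-1}}, \tag{11}
$$

where $r=P_-/P_+$. For a pure positron source $r=0$.

Refs. [4,5] include the electrons by setting $r=1$. Within that treatment, the data require $\bar\zeta\lesssim3.3\times10^{-16}\,{\rm s^{-1}}$ for every choice of propagation parameters, reacceleration included.

In reality $r$ is somewhat larger, because some positrons annihilate while the electrons continue to ionize. In Sec. S.III we consider two species that share the same source and transport and do not gain energy. We show that $r<1.5$ for injection below 100 MeV, and $r<1.9$ below 1 GeV. For $m_\chi\le100$ MeV this yields

$$
N\bar\zeta\lesssim1.0\times10^{49}\,{\rm s^{-1}},\qquad \bar\zeta\lesssim4\times10^{-16}\,{\rm s^{-1}}. \tag{12}
$$

The halo profile and the cross section do not appear. The limit applies equally to DM spikes, velocity-dependent annihilation, decays and excited states.

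Equation (12) is about fifty times below the H$_3^+$ value. Since H$_3^+$ traces the diffuse phase, it is useful to state the limit without the total mass: pairs can sustain $2\times10^{-14}\,{\rm s^{-1}}$ in at most $1.2\times10^6M_\odot$ of gas. Spread over the CMZ, this is $1.4$ molecules per cm$^3$. The absorbing gas has tens of particles per cm$^3$ and dominates the volume of the central 300 pc [1].

The lowest estimates, $10^{-15}\,{\rm s^{-1}}$, exceed Eq. (12) by a factor of 2.5. Statistically this is a $9\sigma$ discrepancy, but a systematic error of that factor in mass or flux would remove it. The exclusion of this lower edge by the continuum alone is therefore less secure.

We can also test the dependence on how the central component is separated from the bulge. Suppose that the CMZ emits the entire 511 keV continuum within $8^\circ$, $(7.17\pm0.80)\times10^{-6}\,{\rm cm^{-2}\,s^{-1}\,keV^{-1}}$ [17]. Suppose that it also emits the extended COMPTEL bulge component, $(3.4\pm0.9)\times10^{-10}\,{\rm erg\,cm^{-2}\,s^{-1}}$ [16]. The limit then becomes $1.5\times10^{-15}\,{\rm s^{-1}}$, still thirteen times below the H$_3^+$ value.

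Energy conservation gives an independent check of our disagreement with Ref. [4]. The table lists the three benchmarks quoted there as reproducing the observed rate. The last column is the rate obtained if the annihilation power of the *whole Galactic halo* is deposited in the CMZ (Sec. S.IV).

| $\gamma_{\rm DM}$ | $m_\chi$ [MeV] | $\langle\sigma v\rangle$ [cm$^3$/s] | Halo power [erg/s] | Maximum $\bar\zeta$ [s$^{-1}$] |
|---|---|---|---|---|
| 1.25 | 10 | $5\times10^{-30}$ | $1.4\times10^{38}$ | $1\times10^{-16}$ |
| 1.25 | 1 | $2\times10^{-33}$ | $6\times10^{35}$ | $4\times10^{-19}$ |
| 1.5 | 10 | $1.25\times10^{-35}$ | $4\times10^{33}$ | $3\times10^{-21}$ |

These rates fall short of $2\times10^{-14}\,{\rm s^{-1}}$ by factors from 200 to $7\times10^6$. Reacceleration cannot account for the gap, since Ref. [4] finds that its propagation setups, including one without reacceleration, differ by at most an order of magnitude. The quoted rates therefore cannot be mass averages over the CMZ. An average that overweights the cusp would act in this direction, but we cannot identify the cause from the published information.

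*Connection with the 511 keV line—* The limits above do not use the line. If the positrons that ionize the CMZ also stop in it, as expected for injection below a few tens of MeV [4,6], the line gives a stronger limit.

Ref. [4] regarded the line as inconclusive because positronium formation depends on the state of the gas. In a steady state, however, that dependence changes how long a thermal positron waits before annihilating, while the annihilation rate equals the supply rate. The number of line photons per annihilation is $2-\frac32f_{\rm Ps}\ge\frac12$ for any positronium fraction $f_{\rm Ps}$.

The central line flux is $(0.80\pm0.19)\times10^{-4}\,{\rm cm^{-2}\,s^{-1}}$ [15]. At $2\sigma$, at most $1.9\times10^{42}$ positrons per second thermalize in the CMZ. By Sec. S.III, the injection rate is at most 1.5 times larger. Without reacceleration, a pair injected with kinetic energy $T_0$ per lepton deposits at most $2T_0$, so

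$$
\bar\zeta\lesssim6\times10^{-18}\,\frac{T_0}{\rm MeV}\ {\rm s^{-1}}\qquad\text{(confined pairs)}. \tag{13}
$$

This gives $3\times10^{-18}\,{\rm s^{-1}}$ for $m_\chi=1$ MeV and $6\times10^{-17}\,{\rm s^{-1}}$ for $m_\chi=10$ MeV. For the 2 MeV leptons of Ref. [5] it gives about $10^{-17}\,{\rm s^{-1}}$. Escape or reacceleration can evade Eq. (13), but neither affects Eq. (9).

The same count covers the end of the cooling track, which Eq. (9) omits. Positrons below 2 keV stop within a column of $10^{19}\,{\rm cm^{-2}}$, so they feed the central line. Their remaining energy supplies less than $10^{34}\,{\rm erg\,s^{-1}}$.

*Discussion and conclusions—* We have bounded the ionization of the CMZ by positrons in terms of two measured continuum fluxes. The bound needs no model of the source or of propagation, and its coefficients are within about 20% of the best possible. Pairs from DM lighter than 100 MeV can supply at most about 2% of a CMZ-wide rate of $2\times10^{-14}\,{\rm s^{-1}}$. If MeV pairs supplied all of it, their in-flight annihilation flux would be at least $7\times10^{-8}\,{\rm erg\,cm^{-2}\,s^{-1}}$, over a hundred times that of the COMPTEL central source.

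Three possibilities lie outside the result. First, we bound the total number of ionizations, so a small cloud near a DM cusp can have a much higher local rate. Second, we do not constrain protons, soft photons, electrons without accompanying positrons, or direct DM scattering [18]. Third, an accelerator could hold positrons below 2 keV, or sustain electrons after the positrons have annihilated. Reaching the H$_3^+$ rate in the latter way requires the ionizing electrons to have already lost more than 130 MeV each, on average, in collisions (Sec. S.III). MeV DM would then provide only the seed particles.

Equation (9) is linear in the observed fluxes. Any better measurement of the central continuum, or identification of part of it with other sources, will lower the ceiling directly.

---

## Supplemental Material

### S.I. Proof of Eq. (8) for $\gamma\le58$

In this range we discard bremsstrahlung. Since $k_+<\gamma+\frac12$, all annihilation photons lie below 30 MeV. The lower edge of the hard band is $k_1=1.4677$, and $k_+>k_1$ for $\gamma>1.226$.

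Partial fractions give

$$
kG=\frac{\epsilon^2+2\epsilon-1}{k'}-2k-\frac1k-\frac\epsilon{k'^2}.
$$

Integrating from $k_-$ to $k_+$, with $k_+k_-=\epsilon/2$ and $k_+/k_-=\gamma+p$, gives Eq. (5). Integrating from $k_1$ gives

$$
\gamma^2h=(\epsilon^2+2\epsilon-1)\ln\frac{\epsilon-k_1}{k_-}-k_+^2+k_1^2-\ln\frac{k_+}{k_1}-2k_++\frac\epsilon{\epsilon-k_1}. \tag{S1}
$$

Equation (3) reads

$$
B=21.0716+2\ln(\gamma-1)+\ln(\gamma+1)-\tfrac{23}{12}\beta^2. \tag{S2}
$$

Four facts reduce Eq. (8) to a finite check.

**(i) $B$ increases and $s$ decreases with $\gamma$.** We have $B'>2/(\gamma-1)-23/(6\gamma^3)$, which is positive because $\gamma^3/(\gamma-1)\ge27/4$. With $u=1/\gamma$, the function $s=u+u^2+u^3-u^4$ increases on $0<u\le1$.

**(ii) If $1.23\le\gamma_a\le1.93$ and $\gamma_a\le\gamma\le2$, then $h(\gamma)\ge h(\gamma_a)$.** Substitute $k=(\epsilon+pz)/2$ and put $w=1-z^2$. Then

$$
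y=\frac4{2+(\gamma-1)w},\qquad G=(\gamma+3)y-y^2-2,
$$

and

$$
h=\frac14\int_{z_1}^1\Big[\beta\Big(1+\frac1\gamma\Big)+\beta^2z\Big]G\,dz,\qquad z_1=\frac{2k_1-\epsilon}{p}.
$$

The integrand is positive. At fixed $z$,

$$
\partial_\gamma G=\tfrac12y^2\,[1-(2-y)w]>0,
$$

because $y\ge4/3$ for $\gamma\le2$. The square of $\beta(1+1/\gamma)$ is $(1-u)(1+u)^3$, which increases with $\gamma$ up to $\gamma=2$. The integrand therefore increases with $\gamma$ for $z\ge0$.

The derivative of $z_1$ has the sign of $1-(2k_1-1)\gamma$, so $z_1$ decreases. Also $z_1(\gamma_a)>0$. Restricting the integral to $z\ge z_1(\gamma_a)$ proves the claim.

**(iii) For $\gamma\ge2$, $25s+20h\ge20h_0$.** Photons below the band have $\frac12<k<\frac32$ and $k\le k'$. Since $y(2-y)\le1$, they satisfy $kG\le k^2/k'+k'+k\le\epsilon+k$. Integration gives $h\ge h_0-(\gamma+2)/\gamma^2$. Hence

$$
25s+20h-20h_0\ge\frac{5\,[(\gamma-1)^3+2(\gamma-2)]}{\gamma^4}>0.
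$$

**(iv) $h_0$ increases with $\gamma$.** With $\eta=\ln(\gamma+p)$,

$$
\gamma^3p\,h_0'=\gamma^3+7\gamma^2-6-(4\gamma+2)\,\eta p. \tag{S3}
$$

Using $x\coth x\le1+x^2/3$ and $\eta^2/2\le\gamma-1$, we find

$$
\eta p=(\gamma-1)\,\eta\coth(\eta/2)\le(\gamma-1)(\gamma+5)/3.
$$

The right side of Eq. (S3) is then at least $(-\gamma^3+3\gamma^2+12\gamma-8)/3$. This function is concave on $[1,5]$ and positive at both ends.

For $\gamma\ge5$ we use $\eta p\le\gamma\ln2\gamma\le\gamma(1.31+\gamma/5)$. The right side of Eq. (S3) is then at least $0.2\gamma^3+1.36\gamma^2-2.62\gamma-6>0$.

Now consider an interval $[\gamma_a,\gamma_b]$. By (i), the left side of Eq. (8) is at most $2B(\gamma_b)$. Below $\gamma=2$, the right side is at least $25s(\gamma_b)+20h(\gamma_a)$, by (i) and (ii). Above $\gamma=2$, it is at least $20h_0(\gamma_a)$, by (iii) and (iv). The values follow from Eqs. (5), (7), (S1) and (S2), rounded in the unfavorable direction:

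| $[\gamma_a,\gamma_b]$ | $s(\gamma_b)$ | $h(\gamma_a)$ | $h_0(\gamma_a)$ | Right side $\ge$ | Left side $\le$ |
|---|---|---|---|---|---|
| 1–1.28 | 1.495 | 0 | | 37.37 | 37.21 |
| 1.28–1.35 | 1.394 | 0.167 | | 38.19 | 37.93 |
| 1.35–1.45 | 1.267 | 0.362 | | 38.91 | 38.74 |
| 1.45–1.55 | 1.156 | 0.601 | | 40.92 | 39.39 |
| 1.55–1.75 | 0.977 | 0.804 | | 40.50 | 40.44 |
| 1.75–2 | 0.812 | 1.124 | | 42.78 | 41.47 |
| 2–2.2 | | | 2.115 | 42.30 | 42.16 |
| 2.2–2.8 | | | 2.206 | 44.12 | 43.83 |
| 2.8–5 | | | 2.383 | 47.66 | 47.60 |
| 5–10 | | | 2.650 | 53.00 | 51.94 |
| 10–20 | | | 2.926 | 58.52 | 56.19 |
| 20–58 | | | 3.286 | 65.72 | 62.64 |

The inequality holds in every row, which proves Eq. (8) throughout $\gamma\le58$.

### S.II. Bremsstrahlung and $\gamma\ge58$

In this range we discard annihilation and show that $h_{\rm br}\ge B/10$. With $x=k/\gamma$, the Bethe–Heitler spectrum per hydrogen atom is [19]

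$$
k\frac{d\sigma}{dk}\simeq\alpha r_e^2\Big[\frac43(1-x)+x^2\Big]\phi. \tag{S4}
$$

Without screening, $\phi=8\{\ln[2\gamma(1-x)/x]-\frac12\}$. With complete screening, $\phi$ saturates between 44 and 46. The smaller of the unscreened value and 44 reproduces the transition to within 10%. Helium raises the yield per electron by a factor $13/12$. At fixed $k$ the spectrum grows with $\gamma$, so $h_{\rm br}$ does too.

At $\gamma=58$ the whole spectrum lies below 30 MeV. Its unscreened integral, in units of $U$, is

$$
\frac{13}{12}\,\frac{8\alpha}\pi\,\gamma\Big(\ln2\gamma-\frac13\Big)=5.2.
$$

Removing photons below 0.75 MeV subtracts 6.7%, and capping $\phi$ at 44 subtracts another 4.6%. This leaves $h_{\rm br}\simeq4.6$.

For $58\le\gamma\le400$ we need only $h_{\rm br}\ge B(400)/10=3.72$. The margin of nearly 20% covers the approximations in Eq. (S4).

For $\gamma\ge400$, screening is essentially complete across the band, and the band average of $1-x$ exceeds 0.92. The band has width 57.2 in $k$, so

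$$
h_{\rm br}\ge\frac\alpha\pi\times44\times\frac43\times0.92\times57.2>7.
$$

Since $B<63$ up to 1 TeV, Eq. (8) follows.

### S.III. The electron contribution

Assume that electrons and positrons have the same source and the same transport, apart from annihilation. We treat collisional losses as continuous and neglect the difference between the two stopping powers, which is a few percent at MeV energies.

Each positron history is then an electron history weighted by the survival probability $e^{-\tau}$. Here $\tau=\int n\,\sigma_{\rm ann}v\,dt$ is accumulated over the whole past path, and $n$ counts all target electrons. Let $\langle\cdot\rangle$ be the average over electron histories, weighted by the power they now deposit in the CMZ. Then $P_+=P_-\langle e^{-\tau}\rangle$, and Jensen's inequality gives

$$
r\le e^{\langle\tau\rangle}. \tag{S5}
$$

While a lepton loses energy $dE$ in collisions with molecular gas, it accumulates $d\tau=(\sigma_{\rm ann}/L)\,dE$, with $\sigma_{\rm ann}=Uh_0/(\epsilon m)$. In atomic or ionized gas the stopping power is larger, so $d\tau$ is smaller.

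A lepton that never gains energy crosses each energy at most once. For injection at $\gamma_0$, every path therefore has

$$
\tau\le\int^{\gamma_0}\frac{h_0}{2(B-0.7)}\,\frac{d\gamma}{\gamma+1}. \tag{S6}
$$

We bound the integral piecewise, taking $B$ at the left end of each interval and $h_0$ at the right end:

| Interval in $\gamma$ | 1.0039–2 | 2–10 | 10–58 | 58–196 | 196–1957 |
|---|---|---|---|---|---|
| $B\ge$ | 10.6 | 20.7 | 25.9 | 31.3 | 34.9 |
| $h_0\le$ | 2.12 | 2.93 | 4.04 | 5.08 | 7.29 |
| Contribution $\le$ | 0.044 | 0.096 | 0.135 | 0.101 | 0.245 |

Up to 100 MeV, $\tau<0.38$ and $r<1.5$. Up to 1 GeV, $\tau<0.63$ and $r<1.9$.

Equation (S5) remains valid with reacceleration. The energy lost per unit annihilation depth, $L/\sigma_{\rm ann}$, has a minimum of about 28 MeV near $T=0.3$ MeV. Thus $r\le\exp(\langle E\rangle/28\,{\rm MeV})$, where $E$ is the energy already lost in collisions.

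By Eq. (11), $\bar\zeta=2\times10^{-14}\,{\rm s^{-1}}$ requires $r\gtrsim120$, and hence $\langle E\rangle\gtrsim130$ MeV. Even $10^{-15}\,{\rm s^{-1}}$ requires $\langle E\rangle\gtrsim45$ MeV.

### S.IV. Annihilation power of the halo

With the source term of Ref. [4], the total annihilation power is $\langle\sigma v\rangle K/m_\chi$, where $K=\int\rho^2\,dV$. We take

$$
\rho=\rho_s\,\xi^{-\gamma_{\rm DM}}(1+\xi)^{\gamma_{\rm DM}-3},
$$

where $\xi$ is the Galactocentric radius in units of $r_s=20$ kpc. We normalize to $0.4\,{\rm GeV\,cm^{-3}}$ at 8.2 kpc. Then

$$
K=4\pi\rho_s^2r_s^3\int\xi^{2-2\gamma_{\rm DM}}(1+\xi)^{2\gamma_{\rm DM}-6}\,d\xi. \tag{S7}
$$

For $\gamma_{\rm DM}=1.25$, we have $\rho_s=0.239\,{\rm GeV\,cm^{-3}}$ and the integral is $16/15$. This gives $K=1.8\times10^{68}\,{\rm GeV^2\,cm^{-3}}$.

For $\gamma_{\rm DM}=1.5$, we have $\rho_s=0.176\,{\rm GeV\,cm^{-3}}$. Following Ref. [4], we cut the profile at twice the Schwarzschild radius of Sgr A*, which is $\xi_0=4\times10^{-11}$. The integral is $\ln(1/\xi_0)-\frac32=22.4$, and $K=2.0\times10^{69}\,{\rm GeV^2\,cm^{-3}}$.

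Inserting the resulting powers into Eq. (1) gives the benchmark table of the main text. Other customary halo normalizations change $K$ by a factor of order two.
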